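\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{thmF}{Theorem F}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\chat}{\widehat{\mathbb{C}}}
\newcommand{\la}{\lambda}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
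\newcommand{\id}{\mathrm{Id}}
\renewcommand{\phi}{\varphi}

\title{Stability in arbitrary holomorphic families of finite type maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that structural stability, with quasiconformal conjugacies of the whole sphere, is open and dense in every holomorphic family of transcendental meromorphic maps with finitely many singular values. The same holds for finite type maps in the sense of Epstein. This strengthens the theorems of Astorg, Benini and Fagella, which give density of $\JJ$-stability when the family is natural. For meromorphic maps, the classical characterizations of $\JJ$-stability survive without naturality up to an analytic set of parameters, which cannot be omitted. Finally, finite type is exactly the right hypothesis: every meromorphic map with infinitely many singular values generates a natural family with no $\JJ$-stable parameter.
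\end{abstract}

\maketitle

\section{Introduction}

A basic principle of one-dimensional complex dynamics is that stable maps are dense. Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Lyu} proved that in a holomorphic family of rational maps the Julia set moves holomorphically over an open and dense set of parameters. On a possibly smaller open and dense set, nearby maps are quasiconformally conjugate on the whole sphere \cite{MSS,McS}. These theorems ask nothing of the family except that it be holomorphic.

Their transcendental counterparts carry two hypotheses. The maps must be of \emph{finite type}, that is, have finitely many singular values. The family must be \emph{natural}, that is, obtained from a single map by quasiconformal changes of coordinates in the domain and in the range. In this setting, density of stability is due to Eremenko and Lyubich \cite{EL} for entire maps. Astorg, Benini and Fagella proved density of $\JJ$-stability for meromorphic maps \cite{ABF}, and later for finite type maps in the sense of Epstein \cite{ABF2}. The purpose of this paper is to remove the second hypothesis and to show that the first cannot be weakened.

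A family of finite type meromorphic maps is locally natural if its singular values and all their preimages move holomorphically \cite[Theorem 2.6]{ABF}. Neither property is part of the definition of a holomorphic family. Preimages may come in from infinity, and an asymptotic value may have an essential singularity as a function of the parameter (Section \ref{sec:examples}). Statements about general families do appear in the work of Keen and Kotus \cite[\S 3]{KK}, with indications on how to adapt the rational proofs. They assert that quasiconformal stability is dense (their Theorem 3.3), and that $\JJ$-stability amounts to local constancy of the number of attracting cycles (their Theorem 3.1). The rational arguments do not carry over as they stand, because of the phenomena just mentioned and because cycles can leave the domain \cite{ABF}. In fact, the second assertion is false once singular values are allowed to collide. We give a proof of the first assertion and a correct form of the second.

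Outside the finite type class, density is known to fail in particular cases. There is an explicit construction in \cite[\S 6]{ABF}, and a criterion in \cite{ABF2} for singular sets with interior. An unpublished example of Epstein and Rempe \cite{ER} has a bounded singular set. We show that the failure occurs for \emph{every} map of infinite type.

\subsection*{Statement of results}

Throughout, meromorphic maps $f:\C\to\chat$ are transcendental. We write $S(f)$ for the set of singular values, namely the points with no evenly covered neighborhood, and $\JJ(f)$ for the Julia set. The parameter space $M$ is a connected complex manifold.

\begin{defi}[Holomorphic and natural families]
A family $\{f_\la\}_{\la\in M}$ of meromorphic maps is \emph{holomorphic} if $(\la,z)\mapsto f_\la(z)$ is holomorphic. It is \emph{natural near $\la_0$} if $f_\la=\phi_\la\circ f_{\la_0}\circ\psi_\la^{-1}$, where $\phi$ and $\psi$ are holomorphic motions of $\chat$ over a neighborhood of $\la_0$ and $\psi_\la(\infty)=\infty$.
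\end{defi}

\begin{defi}[Stability]
A parameter $\la_0$ is \emph{$\JJ$-stable} if, over some neighborhood, there is a holomorphic motion $H$ of $\JJ(f_{\la_0})$ with $H_\la(\JJ(f_{\la_0}))=\JJ(f_\la)$ and $H_\la\circ f_{\la_0}=f_\la\circ H_\la$ wherever $f_{\la_0}$ is defined. It is \emph{structurally stable} if there is such a conjugating motion of the whole sphere. The conjugacies are then quasiconformal.
\end{defi}

Our first result says that naturality is automatic away from a small set. It also shows that the number of singular values is automatically bounded.

\begin{thmA}[Naturality Theorem]
Let $\{f_\la\}_{\la\in M}$ be a holomorphic family of meromorphic maps. Assume that $f_\la$ is of finite type for a non-meagre set of parameters. Then:
\begin{enumerate}[\rm(1)]
\item every $f_\la$ is of finite type, and $q:=\sup_\la \#S(f_\la)$ is finite;
\item the \emph{degeneracy locus} $\DD:=\{\la:\#S(f_\la)<q\}$ is closed and nowhere dense, and it does not disconnect any domain in $M$;
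\item the family is natural near $\la$ if and only if $\la\notin\DD$.
\end{enumerate}
\end{thmA}

Off $\DD$ the singular values are locally given by holomorphic functions $v_1,\dots,v_q$. A \emph{singular relation} is a condition of the form $f_\la^n(v_i(\la))=\infty$ or $f_\la^n(v_i(\la))=f_\la^m(v_j(\la))$, with $m,n\ge0$. It is \emph{constant} on a set of parameters if it holds at all of them or at none.

\begin{thmB}[Density of structural stability]
Let $\{f_\la\}_{\la\in M}$ be any holomorphic family of finite type meromorphic maps, and let $\la_0\in M$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $f_\la$ is topologically conjugate to $f_{\la_0}$ for all $\la$ near $\la_0$;
\item the number of singular values and all singular relations are constant on some neighborhood of $\la_0$;
\item $\la_0$ is structurally stable.
\end{enumerate}
The parameters with these properties form an open and dense subset of $M$. In particular, so do the $\JJ$-stable parameters.
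\end{thmB}

Next we extend \cite[Theorem E]{ABF} to arbitrary families. A singular value is \emph{passive} if, locally in the parameter, its orbit either lands identically on $\infty$ or is defined for all time and forms a normal family. A parabolic cycle of period $n$ is \emph{non-persistent} if $(f_\la^n)'(z)$ is not constant on the set $\{(\la,z):f_\la^n(z)=z\}$ near that cycle.

\begin{thmC}[Characterizations of $\JJ$-stability]
Let $\{f_\la\}_{\la\in M}$ be any holomorphic family of finite type meromorphic maps, and let $U\subset M$ be a domain. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item every parameter of $U$ outside some proper analytic subset is $\JJ$-stable;
\item all singular values are passive on $U\setminus\DD$;
\item the periods of attracting cycles are bounded on $U$;
\item the number of attracting cycles is constant on $U$;
\item no $f_\la$ with $\la\in U$ has a non-persistent parabolic cycle.
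\end{enumerate}
When they hold, $\DD\cap U$ is analytic, and it can be taken as the exceptional set in {\rm(1)}.
\end{thmC}

The exceptional set is needed even for entire maps (Example \ref{ex:one}), and $\DD$ need not be analytic in general (Example \ref{ex:two}). We now turn to the finite type hypothesis.

\begin{thmD}[Robust bifurcations in infinite type]
Let $f$ be any meromorphic map with infinitely many singular values. Then there are a M\"obius transformation $\mu$ and affine maps $A_\la$, holomorphic in $\la\in\D$, such that the natural family $\{\mu\circ f\circ A_\la\}_{\la\in\D}$ has no $\JJ$-stable parameter. If $S(f)$ has a finite accumulation point, one can take $\mu=\id$.
\end{thmD}

The last sentence applies to every entire map whose finite singular values form a bounded infinite set. Call two maps \emph{quasiconformally equivalent} if they differ by quasiconformal changes of coordinates in the domain and in the range. Theorems B and D give a dynamical description of the finite type class.

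\begin{corE}
For a meromorphic map $f$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $f$ is of finite type;
\item structural stability is dense in every holomorphic family of maps quasiconformally equivalent to $f$;
\item $\JJ$-stability is dense in every natural family of such maps.
\end{enumerate}
\end{corE}

Our proof of Theorem B also works in the setting of \cite{Eps,ABF2}. Let $X$ be a compact Riemann surface and $W\subsetneq X$ a non-empty open set. A holomorphic map $f:W\to X$ is a \emph{finite type map} if it is nowhere locally constant, has no isolated removable singularity, and $S(f)$ is finite. A \emph{holomorphic family} of finite type maps $f_\la:W_\la\to X$ is a holomorphic map on an open set $\WW\subset M\times X$ with fibers $W_\la$. We require that each component of $\WW$ meet each fiber in a non-empty connected set. This holds whenever the $W_\la$ are connected, and for all natural families.

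\begin{thmF}[Finite type maps in the sense of Epstein]
Theorem B holds for every holomorphic family of finite type maps $f_\la:W_\la\to X$, with $\chat$ replaced by $X$ and the relations $f_\la^n(v_i)=\infty$ replaced by $f_\la^n(v_i)\in\partial W_\la$.
\end{thmF}

The results of \cite{ABF,ABF2} on natural families are used in our proofs and are not reproved. We leave two questions open: whether $\DD$ is always pluripolar, and whether ``non-meagre'' can be weakened to ``non-pluripolar'' in Theorem A.

\subsection*{Structure of the paper}
Section \ref{sec:prel} collects known results and a lemma on singular values in $\JJ$-stable families. In Section \ref{sec:constant} we show that a family is natural wherever the number of singular values is constant. Section \ref{sec:A} proves an identity principle and Theorem A. Theorems B and F are proved in Section \ref{sec:B}, Theorem C in Section \ref{sec:C} and Theorem D in Section \ref{sec:D}. Section \ref{sec:examples} contains examples.

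\section{Preliminaries}\label{sec:prel}

In Sections \ref{sec:prel}, \ref{sec:constant} and \ref{sec:B}, a \emph{family} is either a holomorphic family of meromorphic maps, with $X=\chat$ and $W_\la=\C$, or a family as in Theorem F. Given a base point $\la_0$ we write $f=f_{\la_0}$ and $W=W_{\la_0}$. In the definition of naturality, $\phi$ and $\psi$ are then motions of $X$ with $\psi_\la(W)=W_\la$. Balls and lines in $M$ are taken in local coordinates.

\subsection{Dynamics and natural families}

The Julia set $\JJ(f)$ is the closure of the repelling periodic points. It is perfect, contains $\partial W$, and satisfies $f^{-1}(\JJ(f))=\JJ(f)\cap W$. If $f$ is of finite type, each component of $X\setminus\JJ(f)$ either leaves $\overline W$ under iteration or lands in a periodic component. Periodic components are attracting basins, parabolic basins, Siegel disks or Herman rings. See \cite{BKL,Ber} for meromorphic maps and \cite{Eps} in general.

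\begin{thm}[Astorg--Benini--Fagella]\label{thm:ABF}
Consider a natural family of finite type maps.
\begin{enumerate}[\rm(a)]
\item \cite{ABF,ABF2} The $\JJ$-stable parameters are open and dense. Near each of them, every singular orbit that never leaves the domain forms a normal family.
\item \cite[Theorem E]{ABF} Suppose that the maps are meromorphic, and let $B$ be a ball of parameters. The following are equivalent: the Julia sets move holomorphically over $B$, respecting the dynamics; all singular values are passive on $B$; the periods of attracting cycles are bounded on $B$; the number of attracting cycles is constant on $B$; there is no non-persistent parabolic cycle over $B$.
\end{enumerate}
\end{thm}

\subsection{Holomorphic motions}

A holomorphic motion of $A\subset X$ is a family of injections $h_\la:A\to X$, holomorphic in $\la$ and equal to the inclusion at the base point. A Beltrami coefficient on a hyperbolic surface is \emph{harmonic} if it is the conjugate of a holomorphic quadratic differential divided by the hyperbolic area form. Pulling back by a holomorphic covering preserves this property.

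\begin{thm}[$\la$-lemmas]\label{thm:lambda}
Let $h$ be a holomorphic motion of $A\subset X$ over a ball centered at the base point.
\begin{enumerate}[\rm(a)]
\item \cite{MSS} The motion extends uniquely to $\overline A$ and is jointly continuous. If $A=X$, the $h_\la$ are quasiconformal homeomorphisms whose dilatation tends to $1$ at the base point.
\item \cite[Theorem 3]{BR}, \cite[Theorem B]{Mit} Over a smaller ball, $h$ extends to a holomorphic motion of $X$. If $A$ is closed and infinite, exactly one extension has harmonic Beltrami coefficients on $X\setminus A$.
\end{enumerate}
\end{thm}

The references treat $X=\chat$. In general, lift the motion to the universal cover $\widetilde X\subset\chat$ and extend it by the identity on $\chat\setminus\widetilde X$. By uniqueness, the harmonic extension commutes with deck transformations, so it descends to $X$.

The next observation is taken from \cite{ABF}.

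\begin{lem}\label{lem:open}
Let $h$ be a holomorphic motion of $X$ over a domain $U$, and let $a:U\to X$ be holomorphic. Then the continuous map $G(\la)=h_\la^{-1}(a(\la))$ is constant or open.
\end{lem}

\begin{proof}
Suppose that $G$ is not constant, and let $y_1=G(\la_1)$. The maps $h_\la(y_1)$ and $a(\la)$ agree at $\la_1$ but not identically. By Hurwitz's theorem, for $y$ near $y_1$ the equation $h_\la(y)=a(\la)$ has a solution near $\la_1$.
\end{proof}

\subsection{Singular values do not cross the Julia set}

When the Julia sets move by a conjugating motion $H$, we call the maps $\la\mapsto H_\la(x)$ \emph{leaves}. Versions of the next lemma appear in \cite{ABF2}. We need it for meromorphic maps with an arbitrary singular set, so we include a proof.

\begin{lem}\label{lem:cross}
Let $f_\la=\phi_\la\circ f\circ\psi_\la^{-1}$ be a natural family whose Julia sets move by a conjugating motion $H$ over a domain $U$. Then $H=\psi$ on $\partial W$. Moreover, for each leaf $w$ and each $s\in S(f)$, the equality $w(\la)=\phi_\la(s)$ holds for all $\la\in U$ or for none.
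\end{lem}

\begin{proof}
Suppose that $H_\la(x)\not\equiv\psi_\la(x)$ for some $x\in\partial W$. Hurwitz's theorem gives a nearby $x'\in\JJ(f)\cap W$ and a parameter with $H_\la(x')=\psi_\la(x)\notin W_\la$. This is absurd, since $f_\la$ is defined at $H_\la(x')$. So the first claim holds. It follows that every preimage of $w(\la)$ lies on a unique leaf $z$, and that this leaf satisfies $z(\la)\in W_\la$ and $f_\la(z(\la))=w(\la)$ throughout $U$.

Assume that $w(\la)=\phi_\la(s)$ at $\la_1$ but not identically. Choose a closed holomorphic disk $\overline V$ centered at $\la_1$ on which equality holds only at $\la_1$. For the leaves $z$ above, put
\[
G(\la)=\phi_\la^{-1}(w(\la)),\qquad \sigma_z(\la)=\psi_\la^{-1}(z(\la)).
\]
For each $\la$, the points $\sigma_z(\la)$ are distinct and make up $f^{-1}(G(\la))$. By Lemma \ref{lem:open}, $G$ and all the $\sigma_z$ are open on $V$.

Let $D\subset G(V)$ be a disk around $s$ that misses $G(\partial V)$, and let $T$ be a component of $f^{-1}(D)$. Then $T$ meets $\sigma_z(V)$ for some $z$. The boundary of $\sigma_z(V)$ lies in $\sigma_z(\partial V)$, which misses $T$. Hence $T\subset\sigma_z(V)\Subset W$. So $f:T\to D$ is proper, and the only preimage of $s$ in $T$ is $\sigma_z(\la_1)$. This determines $z$ uniquely. Therefore each point $G(\la)\in D$ has just one preimage in $T$, namely $\sigma_z(\la)$. Thus $D$ is evenly covered, which contradicts $s\in S(f)$.
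\end{proof}

\section{Families with a constant number of singular values}\label{sec:constant}

We first study the topology of the family, and then its analytic dependence on the parameter. For entire maps, statements close to Lemmas \ref{lem:lsc} and \ref{lem:rigid} are in \cite[Appendix A]{RvS}, where the second is proved for real maps.

\begin{lem}[Semicontinuity]\label{lem:lsc}
Let $\la_n\to\la_0$. If a small disk $D\subset X$ misses every $S(f_{\la_n})$, then it misses $S(f)$.
\end{lem}

\begin{proof}
Let $z_0\in f^{-1}(D)$ and $w_0=f(z_0)$. Choose $z_n\to z_0$ with $f_{\la_n}(z_n)=w_0$, and let $g_n:D\to W_{\la_n}$ be the inverse branch with $g_n(w_0)=z_n$. Since $f(W)$ is dense, some closed disk in $W$ is mapped outside $\overline D$. For large $n$ the $g_n$ omit this disk, so a subsequence converges to a map $g:D\to X$ with $g(w_0)=z_0$. Let $D'$ be the component of $g^{-1}(W)$ containing $w_0$. Then $f\circ g=\id$ on $D'$, so $g$ is non-constant and hence univalent.

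We claim that $D'=D$. For meromorphic maps, $g$ omits $\infty$ by Hurwitz's theorem. For finite type maps, each point of $D\cap\partial D'$ that is accessible from $D'$ is an asymptotic value of $f$. Such points are dense in $D\cap\partial D'$, so this set is finite and equals $D\setminus D'$. Its image under $g$ consists of isolated removable singularities of $f$, so it is empty.

Thus the component of $f^{-1}(D)$ containing $z_0$ is $g(D)$, and it is mapped homeomorphically onto $D$.
\end{proof}

Set $E_q=\{\la\in M:\#S(f_\la)\le q\}$. Taking Hausdorff limits of singular sets, Lemma \ref{lem:lsc} shows that $E_q$ is closed. It also shows that on $E_q\setminus E_{q-1}$ the singular values are locally given by $q$ continuous functions.

Given distinct points $v_1,\dots,v_q\in X$, choose disjoint coordinate disks around them, and smooth functions $\chi_i$ compactly supported in these disks with $\chi_i(v_i)=1$. For $\bt=(t_1,\dots,t_q)$ near $(v_1,\dots,v_q)$, set
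\begin{equation}\label{eq:bump}
\phi^{\bt}(y)=y+(t_i-v_i)\chi_i(y)\quad\text{in the $i$-th disk},
\end{equation}
and $\phi^\bt=\id$ elsewhere. This is a holomorphic motion of $X$ that sends $v_i$ to $t_i$.

\begin{lem}[Rigidity of coverings]\label{lem:rigid}
Let $K$ be a connected metric space mapped continuously to $M$, and write $f_t:W_t\to X$ for the corresponding maps. Let $\Sigma\subset X$ be finite. Let $\phi_t$ be a continuous family of homeomorphisms of $X$ with $\phi_{t_0}=\id$ and $S(f_t)\subset\phi_t(\Sigma)$. Put $Y_t=W_t\setminus f_t^{-1}(\phi_t(\Sigma))$. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item the $W_t$ are connected, and there is a continuous $z(t)\in Y_t$ for which $\phi_t^{-1}(f_t(z(t)))$ is a constant $w_0$;
\item $K$ is a ball or an interval.
\end{enumerate}
Then there are homeomorphisms $\psi_t:W_{t_0}\to W_t$ with $\psi_{t_0}=\id$ and $f_t\circ\psi_t=\phi_t\circ f_{t_0}$, such that $\psi_t(z)$ is continuous on $K\times Y_{t_0}$.
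\end{lem}

\begin{proof}
Each $p_t=\phi_t^{-1}\circ f_t:Y_t\to X\setminus\Sigma$ is a covering. By the implicit function theorem, $\Pi(t,z)=(t,p_t(z))$ is a local homeomorphism from $\{(t,z):z\in Y_t\}$ to $K\times(X\setminus\Sigma)$.

Assume (i). For a path $\gamma$ in $X\setminus\Sigma$ starting at $w_0$, let $e_\gamma(t)$ be the endpoint of its $p_t$-lift starting at $z(t)$. Covering a lifted path by finitely many charts of $\Pi$ shows that $e_\gamma$ is continuous. If $\gamma$ and $\gamma'$ have the same endpoint, the set $\{t:e_\gamma(t)=e_{\gamma'}(t)\}$ is closed. It is also open, because $\Pi$ is locally injective. So it is empty or equal to $K$. Since the $Y_t$ are connected, the rule $\psi_t(e_\gamma(t_0))=e_\gamma(t)$ defines isomorphisms of coverings $Y_{t_0}\to Y_t$. They are locally given by inverse branches of $\Pi$, and hence are jointly continuous.

Let $D^*$ be a small punctured disk around a point of $\Sigma$. Then $\psi_t$ matches the components of $p_{t_0}^{-1}(D^*)$ with those of $p_t^{-1}(D^*)$ and preserves their degrees. A component of finite degree is conformally a punctured disk, and its inclusion in $X$ extends over the puncture. The puncture belongs to the domain, since there are no removable singularities. These punctures are exactly the preimages of the center. Hence $\psi_t$ extends to a homeomorphism $W_{t_0}\to W_t$.

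Assume (ii). Treating one component of $\WW$ at a time, we may suppose that the $W_t$ are connected. A section as in (i) exists near each point of $K$. So the first part trivializes $\Pi$ over small connected open subsets of $K$, and $\Pi$ is a covering. As $K$ is simply connected, $t\mapsto(t,w_0)$ lifts, and (i) holds.
\end{proof}

The conclusion implies $S(f_t)=\phi_t(S(f_{t_0}))$. Using \eqref{eq:bump} locally, we see that singular values cannot disappear without a collision.

\begin{coro}\label{cor:noloss}
Suppose that, over a ball or an interval, $S(f_t)$ is contained in a set of $q$ distinct points that move continuously. Then $\#S(f_t)$ is constant.
\end{coro}

\begin{prop}\label{prop:natural}
Suppose that $\#S(f_\la)$ is finite and constant on a ball $B$ centered at $\la_0$.
\begin{enumerate}[\rm(a)]
\item The singular values are holomorphic functions on $B$.
\item Let $h$ be a holomorphic motion of $X$ over $B$ with $h_\la(S(f))=S(f_\la)$. Then there is a holomorphic motion $\hat h$ of $W$ over $B$ with $\hat h_\la(W)=W_\la$ and $f_\la\circ\hat h_\la=h_\la\circ f$. If $x(\la)\in W_\la$ is continuous and $f_\la(x(\la))=h_\la(y)$ for a fixed $y$, then $x(\la)=\hat h_\la(x(\la_0))$.
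\item The family is natural near $\la_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We adapt an argument of Hartogs \cite{Har}. The statement is local and can be checked on lines. So let $B$ be a small disk centered at $\la_0=0$, and let $s(\la)$ be one of the continuous singular values. Choose a chart $\{|w|<4r\}$ with $s(0)=0$ that contains no other singular value. We may assume that $|s(\la)|<r/4$. Take $\phi_\la$ of the form \eqref{eq:bump}, equal to the identity on $\{r/2<|w|<4r\}$, and let $\psi_\la$ be given by Lemma \ref{lem:rigid}.

Since $s(0)$ is singular, $f$ has degree at least $2$, possibly infinite, on some component $T$ of $f^{-1}(\{0<|w|<4r\})$. Then $f_\la$ maps $\psi_\la(T)$ onto $\{|w|<4r\}\setminus\{s(\la)\}$ as a covering of the same degree.

Fix $\theta$ and a point $z_\theta\in T$ with $f(z_\theta)=re^{i\theta}$. Let $\Psi(\la,\cdot)$ be the branch of $f_\la^{-1}$ sending $re^{i\theta}$ to $\psi_\la(z_\theta)$. It is holomorphic on $B\times\{|w-re^{i\theta}|<r/2\}$. We may regard $\Psi$ and its continuations as $\C$-valued. If $X\ne\chat$, lift to the universal cover. If $X=\chat$, place at infinity a point of $W$ whose image stays outside the closed chart.

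For $w$ near $re^{i\theta}$, the Taylor series of $\Psi(\la,\cdot)$ at $w$ has radius of convergence exactly $|w-s(\la)|$. Indeed, the branch continues along all paths in the chart that avoid $s(\la)$, and it has non-trivial monodromy around $s(\la)$. For small $\epsilon\in\C$, let $a_k(\la)$ be the Taylor coefficients at $w=re^{i\theta}+\epsilon\la$. They are holomorphic, and $|a_k|^{1/k}$ is locally uniformly bounded. With $\sigma(\la)=s(\la)-\epsilon\la$, we obtain
\[
-\log|re^{i\theta}-\sigma(\la)|=\limsup_{k\to\infty}\tfrac1k\log|a_k(\la)|.
\]
The left side is continuous, and it is subharmonic in $\la$ by Fatou's lemma. Its average over $\theta$ is the constant $-\log r$. Hence it is harmonic for every $\theta$.

Its first two Fourier coefficients in $\theta$ show that $\sigma$ and $\sigma^2$ are harmonic. Therefore
\[
0=\partial\sigma\cdot\bar\partial\sigma=(\partial s-\epsilon)\,\bar\partial s .
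\]
This holds for all small $\epsilon$, so $\bar\partial s=0$.

(b) Apply Lemma \ref{lem:rigid} with $\phi_\la=h_\la$, and call the result $\hat h_\la$. For $z\notin f^{-1}(S(f))$, the implicit function theorem shows that $\hat h_\la(z)$ is holomorphic in $\la$. Theorem \ref{thm:lambda}(a) extends this to all $z\in W$. For the last claim, note that $\hat h_\la^{-1}(x(\la))$ is continuous and takes values in the discrete set $f^{-1}(y)$.

(c) By (a), formula \eqref{eq:bump} gives a motion $h$ as in (b) over a smaller ball. Extend $\hat h$ to $X$ by Theorem \ref{thm:lambda}(b).
\end{proof}

\section{An identity principle. Proof of Theorem A.}\label{sec:A}

In this section the maps are meromorphic, and they are not assumed to be of finite type. A \emph{continuum} is a compact connected set with more than one point. Recall that each point of a continuum lies in arbitrarily small subcontinua.

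\begin{lem}\label{lem:continuum}
Let $M$ be a disk. If $\#S(f_\la)=q<\infty$ on a continuum $K\subset M$, then $\#S(f_\la)=q$ on a neighborhood of $K$.
\end{lem}

\begin{proof}
Let $\la_0\in K$ and $S(f)=\{v_1,\dots,v_q\}$. We use the local parameter space of $f$, as constructed in \cite[\S3]{EL} and \cite{Eps}. Let $\psi^\bt$ be the quasiconformal map fixing $0,1,\infty$ that has the same Beltrami coefficient as $\phi^\bt\circ f$. Then $g_\bt=\phi^\bt\circ f\circ(\psi^\bt)^{-1}$ is a holomorphic family of meromorphic maps, with $S(g_\bt)=\{t_1,\dots,t_q\}$.

Replace $K$ by a small subcontinuum containing $\la_0$. Over $K$ the singular values form a continuous vector $\bt(\la)$, and hypothesis (i) of Lemma \ref{lem:rigid} holds. Thus $f_\la=\phi^{\bt(\la)}\circ f\circ\psi_\la^{-1}$, that is,
\[
f_\la=g_{\bt(\la)}\circ A_\la,\qquad A_\la=\psi^{\bt(\la)}\circ\psi_\la^{-1}\qquad(\la\in K).
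\]
The homeomorphism $A_\la$ of $\C$ is holomorphic off a discrete set, so it is affine. It sends $\psi_\la(z)$ to $\psi^{\bt(\la)}(z)$. Taking two fixed points $z\notin f^{-1}(S(f))$ shows that $A_\la$ is continuous in $\la$.

Now consider the set $Z$ of triples $(\la,\bt,A)$, with $A$ an affine automorphism, such that $f_\la(z)=g_\bt(A(z))$ for all $z$. It is an intersection of analytic sets, and hence analytic. It contains points with $\la\ne\la_0$ that converge to $(\la_0,\bt(\la_0),\id)$. So the function $\la$ is non-constant on some irreducible component of the germ of $Z$ at that point. It therefore takes all values near $\la_0$, and for these values $\#S(f_\la)=q$.
\end{proof}

\begin{prop}\label{prop:identity}
Let $M$ be a disk. If $E_q$ contains a continuum, then $E_q=M$.
\end{prop}

\begin{proof}
We may take $q$ minimal. The closed set $E_{q-1}$ is then totally disconnected. So $M'=M\setminus E_{q-1}$ is dense and connected \cite[Chapter IV]{HW}. A continuum in $E_q$ is not contained in $E_{q-1}$, so it has a subcontinuum in $M'$. By Lemma \ref{lem:continuum}, the interior $O$ of $E_q\cap M'$ is non-empty.

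Suppose that $O\ne M'$. Take an arc in $M'$ from a point of $O$ to a point outside $O$, and stop it at its first point $\la_1\notin O$. Since $E_q$ is closed, this subarc lies in $E_q\cap M'$. Lemma \ref{lem:continuum} gives $\la_1\in O$, a contradiction. Hence $E_q$ contains $\overline{M'}=M$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since the $E_q$ are closed, one of them has interior. Let $q$ be the least such integer. Suppose that a ball $B$ contains an interior point of $E_q$. Applying Proposition \ref{prop:identity} to the lines through that point gives $B\subset E_q$. As $M$ is connected, $E_q=M$. This proves (1), and shows that $\DD=E_{q-1}$ is closed and nowhere dense.

Proposition \ref{prop:identity} also gives the following property:
\begin{equation}\label{eq:lines}
\text{a holomorphic disk not contained in $\DD$ meets $\DD$ in a totally disconnected set.}
\end{equation}
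So any two points of $B\setminus\DD$ can be joined in $B\setminus\DD$, within the line through them. This proves (2). Off $\DD$ the family is locally natural by Proposition \ref{prop:natural}. Near a point of $\DD$ the number of singular values is not constant, so the family is not natural there.
\end{proof}

\section{Structural stability. Proof of Theorems B and F.}\label{sec:B}

We follow the strategy used by McMullen and Sullivan \cite[\S7]{McS} for rational maps. Write $x_{i,n}(\la)=f_\la^n(v_i(\la))$ whenever this is defined.

\subsection{The three conditions are equivalent}

The implication $(3)\Rightarrow(1)$ is clear.

\begin{proof}[Proof that $(1)\Rightarrow(2)$]
Conjugacies preserve singular values. So $\#S(f_\la)$ is constant on a small ball $B$ around $\la_0$, and we may assume that the family is natural on $B$.

Suppose inductively that the set of $i$ for which $x_{i,n}$ is defined does not depend on $\la\in B$. Consider the finitely many relations that involve only points $x_{i,k}$ with $k\le n$. Each holds either identically or on a closed nowhere dense set. For the relations $x_{i,k}\in\partial W_\la$, this follows from Lemma \ref{lem:open} applied to $\psi$.

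The number of these relations that hold at $\la$ is a conjugacy invariant, so it is constant on $B$. Comparing with a parameter outside the nowhere dense sets, we see that every one of the relations is constant. Since $B$ is connected, the condition $x_{i,n}(\la)\in W_\la$ is then constant too. This completes the induction.
\end{proof}

\begin{proof}[Proof that $(2)\Rightarrow(3)$]
By Proposition \ref{prop:natural}, we may write $f_\la=\phi_\la\circ f\circ\psi_\la^{-1}$ over a ball. Let $P$ be the union of $\partial W$ and the points $x_{i,n}(\la_0)$. Move $\partial W$ by $\psi_\la$, and move the other points by the functions $x_{i,n}$. If $x_{i,n}(\la)\in\partial W_\la$ identically, the two rules agree by Lemma \ref{lem:open}. As all relations are constant, we obtain a holomorphic motion of $P$ that respects the dynamics. Extend it to a motion $h^0$ of $X$ over a smaller ball.

Let $h$ be any motion of $X$ that agrees with $h^0$ on $P$. Since it carries $\partial W$ to $\partial W_\la$, it carries $W$ to $W_\la$ by continuity. Define a new motion $\mathcal Lh$ of $X$ by using the lift $\hat h$ of Proposition \ref{prop:natural}(b) on $W$, and $h$ itself on $X\setminus W$. By the last part of that statement,
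\begin{equation}\label{eq:fixed}
(\mathcal Lh)_\la(z)=h_\la(z)\quad\text{if } z\in W \text{ and } f_\la(h_\la(z))\equiv h_\la(f(z)).
\end{equation}

Put $h^{n+1}=\mathcal Lh^n$, $P_0=P$ and $P_{n+1}=P\cup f^{-1}(P_n)$. If $h^n$ respects the dynamics on $P_n\cap W$, then $h^{n+1}=h^n$ on $P_n$ by \eqref{eq:fixed}. Hence $h^{n+1}$ respects the dynamics on $P_{n+1}\cap W$. By induction and the $\la$-lemma, we obtain a motion of $A=\overline{\bigcup_nP_n}$ that respects the dynamics.

Since $f$ is open, $f^{-1}(A)=A\cap W$. Since $S(f)\subset A$, the map $f:W\setminus A\to X\setminus A$ is a covering. The set $A$ is infinite. Otherwise $f$ would be a self-covering of a finitely punctured compact surface, and it would extend holomorphically to $X$.

Let $h$ be the harmonic extension of the motion of $A$. By \eqref{eq:fixed}, $\mathcal Lh=h$ on $A$. On $W\setminus A$, the Beltrami coefficient of $(\mathcal Lh)_\la$ is the pullback of that of $h_\la$ by the covering $f$, so it is harmonic. On the other components of $X\setminus A$ we have $\mathcal Lh=h$. By uniqueness $\mathcal Lh=h$ everywhere, which means $f_\la\circ h_\la=h_\la\circ f$.
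\end{proof}

\subsection{Density}

Condition (2) is open, and we must find a parameter satisfying it in any given open set. The closed sets $E_q$ cover $M$. By Baire's theorem, the open set contains a ball $B$ on which $\#S(f_\la)$ is constant. In what follows, \emph{shrinking} $B$ means replacing it by a ball inside it, not necessarily with the same center.

By Proposition \ref{prop:natural} and Theorem \ref{thm:ABF}(a), we may shrink $B$ so that the family is natural and the Julia sets move holomorphically. We may also assume that this motion extends to a motion $H$ of $X$. By Lemma \ref{lem:cross}, each singular value either is a leaf or avoids $\JJ(f_\la)$ for all $\la\in B$. The boundary $\partial W_\la$ is a union of leaves. So all relations that involve $\partial W_\la$, or a singular value in the Julia set, are constant.

Label the components of $X\setminus\JJ(f_\la)$ by means of $H$. By continuity, the sequence of components visited by a singular orbit does not depend on $\la$. Orbits that leave $\overline{W_\la}$ are finite, and the finitely many relations between them become constant after shrinking. Orbits that land in different cycles of components satisfy no relation.

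There are finitely many pairs of singular values. So it suffices to treat two orbits $(x_m)$ and $(y_n)$, possibly equal, that enter the same periodic component $\Omega_\la$. Let $p$ be its period and $g=g_\la=f_\la^p$.

\begin{lem}\label{lem:relations}
After shrinking $B$, there are points $x=x_{m_0}$ and $y=y_{n_0}$ in $\Omega_\la$ such that all relations $g^a(x)=g^b(y)$ with $a,b\ge0$ are constant.
\end{lem}

\begin{proof}
We use the classification of periodic components.

\emph{Attracting basins.} Suppose that $\Omega_\la$ is attracting for some $\la$. Shrink $B$ so that it is always attracting. We may also assume that either the multiplier $\rho$ never vanishes, or the local degree is a constant $d\ge2$. The Koenigs or B\"ottcher coordinate then depends holomorphically on $\la$. Take $x$ and $y$ in its domain, with coordinates $\alpha(\la)$ and $\beta(\la)$. The relations read
\[
\rho^a\alpha=\rho^b\beta,\qquad\text{respectively}\qquad \alpha^{d^a}=\beta^{d^b}.
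\]
Shrink $B$ so that each of $\alpha,\beta$ vanishes identically or nowhere. If one of them vanishes, we are done.

Otherwise, comparing moduli on a relatively compact ball shows that only finitely many differences $k=a-b$ can occur. By symmetry, consider $k\geq0$. A relation with difference $k$ says that $\rho^k\alpha/\beta$ equals $1$, respectively that $\alpha^{d^k}/\beta$ is a $d^b$-th root of unity. Each of these finitely many holomorphic functions is constant or, after shrinking, never has modulus $1$.

\emph{Parabolic basins.} Suppose that $\Omega_{\la_1}$ is parabolic. The leaf $z(\la)$ through the parabolic point is fixed by $g$ and is never attracting. By the open mapping theorem, its multiplier is identically $1$. The two singular orbits are normal families that avoid $z(\la)$, and at $\la_1$ they converge to it under $g$. By Hurwitz's theorem they converge to $z(\la)$ for all $\la$. So $\Omega_\la$ is always parabolic.

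Shrink $B$ so that the multiplicity of the fixed point is constant. Then there are a petal and a Fatou coordinate that depend holomorphically on $\la$. For $x,y$ in the petal, with coordinates $\alpha,\beta$, the relations read $\alpha-\beta=b-a$. The function $\alpha-\beta$ is constant or, after shrinking, avoids $\Z$.

\emph{Rotation domains.} In the remaining case $\Omega_\la$ is a rotation domain for every $\la$. Let $\Phi_\la$ map it conformally onto a round disk or annulus, conjugating $g$ to $\zeta\mapsto\rho(\la)\zeta$. The dilatation of $H_\la\circ H_{\la_1}^{-1}$ tends to $1$ as $\la\to\la_1$, and the center of a Siegel disk moves holomorphically. So $\Phi_\la$ can be chosen continuously in $\la$. The continuous function $\rho$ has modulus $1$ and is never a root of unity, so it is constant.

After shrinking, each of $x,y$ is always or never the center, and we are done if one of them is. Otherwise $\beta=\Phi_\la(y)/\Phi_\la(x)$ is continuous, and the relations read $\beta=\rho^{a-b}$. If $|\beta|\not\equiv1$, shrink $B$ so that $|\beta|\neq1$. If $|\beta|\equiv1$, we claim that $\beta$ is constant. If it is not, the density of the powers of $\rho$ gives a level set $\{\beta=\rho^k\}$, $k\geq0$, that disconnects $B$. But this is the proper analytic set $\{g^k(x)=y\}$, which cannot disconnect $B$.
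\end{proof}

To finish, suppose that $x_m=y_n$ at some parameter of $B$. For a suitable $l\ge0$, the relation $x_{m+l}=y_{n+l}$ has the form in Lemma \ref{lem:relations}, so it is an identity.

If such identities occur with two different values of $m-n$, then both orbits consist of finitely many functions of $\la$. Otherwise only one value of $m-n$ occurs, and all but finitely many relations with that difference are identities. In both cases the non-constant relations define finitely many proper analytic sets. Shrinking $B$ to avoid them proves Theorems B and F. \qed

\section{Bifurcation locus. Proof of Theorem C.}\label{sec:C}

The maps in this section are finite type meromorphic maps. The main point is that singular values can only degenerate algebraically, unless there are bifurcations nearby.

\begin{prop}\label{prop:analytic}
If every parameter of $U\setminus\DD$ is $\JJ$-stable, then $\DD\cap U$ is analytic.
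\end{prop}

\begin{proof}
Fix $\la_*\in U$. The five islands theorem provides a disk $D$ and two inverse branches $D\to D$ of an iterate of $f_{\la_*}$, whose images have disjoint compact closures in $D$; see \cite{Ber2}. After reducing $D$ slightly, the branches persist over a small ball $B$ around $\la_*$. Their limit set consists of points $x_\omega(\la)$, $\omega\in\{0,1\}^\N$, which are holomorphic in $\la$ and jointly continuous. There is $c>0$ such that
\begin{equation}\label{eq:sep}
|x_\omega(\la)-x_{\omega'}(\la)|\ge c^k\quad\text{if $\omega$ and $\omega'$ first differ at the $k$-th place.}
\end{equation}

Near any point of $B\setminus\DD$ the $x_\omega$ are leaves. For periodic $\omega$ this follows from the implicit function theorem, and for the others by continuity. By Lemma \ref{lem:cross}, the set $\{\la\in B\setminus\DD:x_\omega(\la)\in S(f_\la)\}$ is open and closed in the connected set $B\setminus\DD$. So it is empty, apart from at most $q$ exceptional sequences $\omega$.

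Choose a non-exceptional $\omega_0$, and a cylinder $C$ that contains neither $\omega_0$ nor an exceptional sequence. Put $m_\la(y)=1/(y-x_{\omega_0}(\la))$ and $y_\omega(\la)=m_\la(x_\omega(\la))$ for $\omega\in C$. Let $\zeta_1,\dots,\zeta_q\in\C$ be the images under $m_\la$ of the singular values. The polynomial
\[
P_\la(y)=\prod_j(y-\zeta_j)
\]
has holomorphic coefficients on $B\setminus\DD$. There, the functions $h_\omega(\la)=P_\la(y_\omega(\la))$ with $\omega\in C$ have no zeros.

Let $\nu$ be the normalized Bernoulli measure on $C$. The $y_\omega$ are uniformly bounded. By \eqref{eq:sep}, the $\nu$-measure of the set of $\omega$ with $y_\omega(\la)$ in a given disk of radius $r$ is $O(r^\alpha)$, for some $\alpha>0$. Hence
\[
\int\log|y_\omega(\la)-\zeta|\,d\nu(\omega)=\log^+|\zeta|+O(1),
\]
uniformly in $\la$ and $\zeta$. Therefore the function
\begin{equation}\label{eq:u}
u:=\int\log|h_\omega|\,d\nu(\omega)=\sum_j\log^+|\zeta_j|+O(1)
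\end{equation}
is pluriharmonic on $B\setminus\DD$. In Steps 1 to 3, $V$ is the intersection of $B$ with a line, and $V\not\subset\DD$.

\smallskip
\emph{Step 1: $\DD\cap V$ is polar.} Suppose not. By \eqref{eq:lines}, there is a Jordan domain $V'\Subset V$ whose boundary avoids $\DD$ and for which the compact set $K=\DD\cap V'$ is non-polar. Let $\pi:\D\to V'\setminus K$ be the universal covering. Since $K$ has positive harmonic measure, $\pi$ has a limit in $K$ along a set of radii of positive measure.

The $\zeta_j$ lift to holomorphic functions on $\D$. By \eqref{eq:u}, each $\log^+|\zeta_j|$ has a harmonic majorant. So the $\zeta_j$ and their differences belong to the Nevanlinna class. Consequently, along almost every radius the $\zeta_j$ have finite and pairwise distinct limits.

Follow one such radius that ends at a point $\la_1\in K$. By Lemma \ref{lem:lsc}, $m_{\la_1}(S(f_{\la_1}))$ is contained in the set of limits. By Corollary \ref{cor:noloss}, $\#S(f_{\la_1})=q$. This contradicts $\la_1\in\DD$.

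\smallskip
\emph{Step 2: the coefficients of $P_\la$ extend meromorphically to $V$.} This is a variant of a classical removability argument for functions of bounded characteristic; compare \cite{Par}. Fix $\omega\in C$. By \eqref{eq:u}, the harmonic functions $-u$ and $\log|h_\omega|-u$ are bounded above. They therefore extend subharmonically across the closed polar set $\DD\cap V$ \cite[Theorem 3.6.1]{Ran}. Thus $\tau=\frac1{2\pi}\Delta\log|h_\omega|$ is a locally finite signed measure carried by $\DD\cap V$.

A compact relatively open subset of $\DD\cap V$ can be cut out by finitely many curves that avoid $\DD$. Its $\tau$-measure is a sum of winding numbers of $h_\omega$, and so is an integer. Each $\la_1\in\DD\cap V$ lies in such a subset $N$ with $|\tau|(N\setminus\{\la_1\})<1$. All compact open subsets of $N\setminus\{\la_1\}$ then have measure $0$. So $\tau|_N$ is an integer $k$ times the point mass at $\la_1$.

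It follows that $(\la-\la_1)^{-k}h_\omega(\la)$ is bounded near $\la_1$, and hence extends holomorphically. So each $h_\omega$ is meromorphic on $V$. Interpolating at $q$ of the points $y_\omega$ gives the claim.

\smallskip
\emph{Step 3: the coefficients have no poles.} Away from the poles and from the zeros of the discriminant of $P_\la$, Lemma \ref{lem:lsc} and Corollary \ref{cor:noloss} give $\#S(f_\la)=q$. So $\DD\cap V$ is discrete.

Suppose that $\la_1$ is a pole. After a substitution $\la=\la_1+t^n$, some singular value is a holomorphic function $s(t)$ with $s(0)=x_{\omega_0}(\la_1)$. Take a non-exceptional $\omega\ne\omega_0$ close to $\omega_0$. By Hurwitz's theorem, $s(t)=x_\omega(\la_1+t^n)$ has a small solution $t$, and necessarily $t\ne0$. This contradicts the choice of $\omega$.

\smallskip
\emph{Step 4: conclusion.} Take a line through $\la_*$ that is not contained in $\DD$, and a small circle in it around $\la_*$ that avoids $\DD$. Nearby parallel circles also avoid $\DD$. By Steps 2 and 3, the Cauchy integrals over these circles extend the coefficients of $P_\la$ holomorphically to a neighborhood of $\la_*$. By Lemma \ref{lem:lsc} and Corollary \ref{cor:noloss}, in this neighborhood $\DD$ is the zero set of the discriminant.
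\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem \ref{thm:ABF}(b) to small balls in $U\setminus\DD$. This shows that each of (3), (4) and (5) implies (2), and that (2) implies $\JJ$-stability on $U\setminus\DD$. By Proposition \ref{prop:analytic}, (2) then implies (1) and the final assertion. Two implications remain.

\smallskip
$(1)\Rightarrow(5)$. Let $Z$ be the exceptional analytic set, and suppose that $f_{\la_1}$ has a non-persistent parabolic cycle. Choose a line through $\la_1$ that is not contained in $Z\cup\DD$ and over which the multiplier is not constant. On a finite branched cover of a small disk in this line, some branch of the cycle has a holomorphic, non-constant multiplier $\rho$.

The set $\{|\rho|=1\}$ contains an arc, on which the parabolic parameters are dense. By \eqref{eq:lines}, this arc does not lie entirely over the closed set $Z\cup\DD$. We obtain a non-persistent parabolic cycle at a $\JJ$-stable parameter outside $\DD$, contradicting Theorem \ref{thm:ABF}(b).

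\smallskip
$(2)\Rightarrow(3)$ and $(4)$. On the connected set $U\setminus\DD$ the number of attracting cycles is constant, and it is at most $q$. Since attracting cycles persist, their periods are constant too. It remains to see that no attracting cycle is lost at a point $\la_*\in\DD\cap U$.

Take a disk $V$ that meets $\DD$ only at its center $\la_*$. Each repelling periodic point of $f_{\la_*}$ continues holomorphically near $\la_*$. By $\JJ$-stability it continues along every path in $V\setminus\{\la_*\}$, and hence to all of $V$. These continuations are finite and have pairwise disjoint graphs, so they form a normal family by Montel's theorem.

After a substitution $\la=\la_*+t^n$, each attracting periodic point is a holomorphic function $z(t)$ on a punctured disk. It avoids all the continuations above, so it extends meromorphically to $t=0$ by Picard's theorem. Suppose that $z(0)=\infty$. Choose continuations $p_k$ with $p_k(\la_*)\to\infty$. By Hurwitz's theorem $p_k\to\infty$ locally uniformly. Then $z(t)=p_k(\la_*+t^n)$ for some $k$ and some $t\ne0$, which is impossible.

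So every attracting cycle converges to a cycle of $f_{\la_*}$. The limit is attracting, by the maximum principle applied to the multiplier. By the implicit function theorem, distinct cycles have distinct limits, and the periods are unchanged.
\end{proof}

\section{Maps of infinite type. Proof of Theorem D.}\label{sec:D}

The idea is to keep the singular values fixed while the multiplier of a repelling point varies. The Julia set then sweeps across all small scales near an accumulation point of $S(f)$. We have not seen the details of the example in \cite{ER}, which may rest on a related mechanism.

\begin{prop}\label{prop:sweep}
Let $f$ be a meromorphic map such that $0$ is an accumulation point of $S(f)$. Let $f_\la=f\circ A_\la$, where the affine automorphisms $A_\la$ depend holomorphically on $\la$ in a plane domain. Assume that, for all $\la$, the point $p(\la)=f_\la(0)$ is a repelling fixed point of $f_\la$ and $f_\la'(0)\ne0$. If the multiplier $\rho(\la)$ of $p(\la)$ is not constant, then no parameter is $\JJ$-stable.
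\end{prop}

\begin{proof}
Suppose that the Julia sets move by a conjugating motion $H$ over a small disk $V$ centered at $\la_0$. Let $L_\la$ be the normalized Koenigs coordinate at $p(\la)$. Then $\kappa_\la=L_\la\circ f_\la$ is univalent near $0$ and fixes $0$. The Julia set is perfect, so after reducing $V$ there is a leaf $w(\la)\neq p(\la)$ in the domain of $L_\la$. For large $k$, define
\[
x_k(\la)=\kappa_\la^{-1}\bigl(\rho(\la)^{-k}L_\la(w(\la))\bigr).
\]
Then $f_\la^{k+1}(x_k(\la))=w(\la)$. So $H_\la^{-1}(x_k(\la))$ is a continuous function with values in a countable set, and $x_k$ is a leaf.

After reducing $V$ again, suitable branches of the logarithm satisfy $\log x_k=-k\log\rho+O(1)$ uniformly on $V$. Thus $\frac1k\log x_k$ converges uniformly to the non-constant function $-\log\rho$. By Rouch\'e's theorem there is $\epsilon>0$ such that, for all large $k$, the image of $\log x_k$ contains the disk of radius $k\epsilon$ around $-k\log\rho(\la_0)$. Consequently
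\[
x_k(V)\supset\{y:|\rho(\la_0)|^{-k-1}\le|y|\le|\rho(\la_0)|^{-k}\}
\]
for all large $k$. These annuli cover a punctured neighborhood of $0$. Hence some non-constant leaf takes a value in $S(f)$. The family is natural with $\phi_\la=\id$, so this contradicts Lemma \ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Choose $\mu$ sending an accumulation point of $S(f)$ to $0$. If that point is finite, $\mu$ can be a translation, and $\mu\circ f\circ A_\la$ is conjugate to $f\circ(A_\la\circ\mu)$. So it suffices to treat the case where $0$ is an accumulation point of $S(f)$.

Choose $\la_0\in\C^*$ that is neither a critical value nor a Picard exceptional value of $f$. Let $g_1,g_2$ be two branches of $f^{-1}$ near $\la_0$, and put
\[
A_\la(z)=g_1(\la)+\frac{g_2(\la)-g_1(\la)}{\la}\,z,\qquad f_\la=f\circ A_\la .
\]
Then $f_\la(0)=\la=f_\la(\la)$ and $f_\la'(0)\ne0$. The fixed point $\la$ has multiplier
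\[
\rho(\la)=\frac{g_2(\la)-g_1(\la)}{\la\,g_2'(\la)}.
\]
Fix $g_2$, and choose $g_1$ with $|g_1(\la_0)|$ so large that $|\rho|>1$ on a disk around $\la_0$. By Proposition \ref{prop:sweep}, it is enough to show that $\rho$ is not constant.

Suppose that it is. Substituting $z=g_2(\la)$ gives $g_1(f(z))=N(z)$, where $N(z)=z-\rho f(z)/f'(z)$. So the non-constant function $N$, which is meromorphic on $\C$, satisfies $f\circ N=f$ on an open set. The identity then holds everywhere off the poles of $N$. At a pole of $N$, the map $f\circ N$ would have an essential singularity. Hence $N$ is entire.

If $N$ is not affine, it has a repelling periodic point $z_0$, of period $k$ say. Compare the first non-constant terms in the expansions of $f\circ N^k=f$ at $z_0$. This shows that $(N^k)'(z_0)$ is a root of unity, a contradiction. So $N$ is affine, and hence so is $f/f'$. But then $f(z)=ce^{az}$ or $f(z)=c(z-a)^n$, and $S(f)$ is finite. This contradiction completes the proof.
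\end{proof}

\begin{proof}[Proof of Corollary E]
Quasiconformal equivalence preserves the number of singular values, so $(1)\Rightarrow(2)$ follows from Theorem B. The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ follows from Theorem D.
\end{proof}

\section{Three simple examples}\label{sec:examples}

\begin{exa}[An isolated bifurcation parameter]\label{ex:one}
Let $f_\la(z)=\frac14e^z+\la e^{-z}$ with $|\la|<\frac1{10}$. The finite singular values are $\pm\sqrt\la$, so $\DD=\{0\}$. On $\overline\D$ we have $|f_\la|\le\frac e4+\frac e{10}<1$. So every $f_\la$ has an attracting fixed point whose basin contains $\D$, and with it all finite singular values. There is therefore exactly one attracting cycle, and all conditions of Theorem C hold.

Nevertheless, $0$ is not $\JJ$-stable. Suppose it were, and let $w$ be a finite leaf. Then $w(0)\neq0$, and the equation $u/4+\la/u=w(\la)$ has a root $u(\la)\sim\la/w(0)$. For small $\la>0$, a continuous branch of $\log u(\la)$ is a preimage of $w(\la)$. It must therefore stay on a single finite leaf. Yet it tends to $\infty$ as $\la\to0$.
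\end{exa}

\begin{exa}[A degeneracy locus that is not analytic]\label{ex:two}
Let $f_\la(z)=\cos\bigl((e^{\la z}-1)/\la\bigr)$ for $\la\in\C^*$, and $f_0(z)=\cos z$. This is a holomorphic family over $\C$. For $\la\ne0$ we have $S(f_\la)=\{1,-1,\infty,\cos(1/\la)\}$. So one singular value has an essential singularity at $\la=0$, and
\[
\DD=\{0\}\cup\{1/(k\pi):k\in\Z\setminus\{0\}\}.
\]
\end{exa}

\begin{exa}[A family with no stable parameter]
The critical values of $f(z)=\sin z/z$ are bounded and accumulate at $0$. The map $f_\la(z)=f(\pi+\la z)$ fixes $0$ with multiplier $-\la/\pi$. By Proposition \ref{prop:sweep}, no parameter with $|\la|>\pi$ is $\JJ$-stable.
\end{exa}

\end{document}
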